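\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.35em,itemsep=0.2em,topsep=0.3em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cst}[1]{C_{\ref{#1}}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\Prob}{\mathbb P}
\DeclareMathOperator{\Ex}{\mathbb E}

\title{\large\bfseries A simple proof of the linear list Hadwiger conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
OpenAI recently proved that graphs with no $K_t$ minor are
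$O(t)$-choosable, and Gu and Xu shortened the proof. Both arguments
pass from small graphs to all graphs through a separation lemma for
list assignments and a recursive construction of rooted minors.
We give a proof that needs neither. Instead, we cut the graph into
pieces of order polynomial in $t$ and color the pieces one after another.
Beyond textbook facts, we use only the Reed--Seymour bound on the
fractional chromatic number, the Kostochka--Thomason density bound,
and the linkedness of highly connected graphs.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs in this paper are finite and have no loops or parallel edges.
A \emph{$K_t$ model} in a graph is a family of $t$ disjoint nonempty
connected vertex sets, its \emph{branch sets}, any two of which are
joined by an edge. A graph without one is \emph{$K_t$-minor-free}.

Hadwiger~\cite{Hadwiger} conjectured that $t-1$ colors suffice to color
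any $K_t$-minor-free graph. The bound $O(t\sqrt{\log t})$ of
Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason} was lowered to
$t(\log t)^{1/4+o(1)}$ by Norin, Postle and Song~\cite{NPS}, to
$O(t\log\log t)$ by Delcourt and Postle~\cite{DP}, and to
$O(t\log\log\log t)$ by Liu and Luo~\cite{LL}. Norin and
Steiner~\cite{NS} reached $O(t)$, and OpenAI~\cite{OpenAIcounter}
announced counterexamples to the original conjecture.

A \emph{list assignment} $L$ gives each vertex $v$ a finite set $L(v)$
of colors, and an \emph{$L$-coloring} is a proper coloring in which each
$v$ takes its color from $L(v)$. We call a graph \emph{$k$-choosable} if
it has an $L$-coloring whenever all lists have size at least $k$.
Examples of Voigt~\cite{Voigt} and of Bar\'at, Joret and Wood~\cite{BJW}
show that $K_t$-minor-free graphs need not be $(t-1)$-choosable, and
Steiner~\cite{Steiner} showed that they can require lists of size
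$(2-o(1))t$. The linear list Hadwiger conjecture is due to Kawarabayashi
and Mohar~\cite{KM}.

\begin{conjecture}\label{conj:main}
Graphs with no $K_t$ minor are $O(t)$-choosable.
\end{conjecture}

After work of Norin and Postle~\cite{NP} and Postle~\cite{Postle},
among others, Conjecture~\ref{conj:main} was proved by
OpenAI~\cite{OpenAI}. Gu and Xu~\cite{GX} found a shorter proof, and
Postle and Wood~\cite{PW} obtained an explicit constant. These three
proofs first treat small graphs and then follow the framework
of~\cite{Postle,DP}. A separation lemma, itself proved by growing a
complete minor in many rounds, supplies disjoint subgraphs that are hard
to color, and a recursion on woven graphs assembles a $K_t$ model from
them. This framework rests in turn on results about small highly
connected subgraphs, unbalanced bipartite graphs, rooted minors and the
rerouting of paths. We prove the conjecture without the framework and
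without those results.

\begin{theorem}\label{thm:main}
For some absolute positive integer $C$ and all integers $t\ge2$, every
$K_t$-minor-free graph is $Ct$-choosable.
\end{theorem}

The main observation is that a $K_t$-minor-free graph can be cut into a
sequence of parts, each with at most $t^{13}$ vertices, so that all but
$3t$ of the neighbors that a vertex has in earlier parts lie in a single
part. This takes little more than breadth-first search, and it reduces
Theorem~\ref{thm:main} to graphs of order at most $t^{13}$. Such a graph
splits into boundedly many induced subgraphs, each of which can be
colored greedily or has components of order at most $t^{3/2}$.
We color these components by repeatedly halving the fractional chromatic
number, as in~\cite{LL,OpenAI,GX}, but with a shorter argument.
Our constant is far larger than that of~\cite{PW}.

Our partition is a relative of the quasi-tree-partitions that Liu and
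Wood~\cite{LW} constructed for graphs of bounded treewidth. The closest
precedent for the overall plan is the work of Liu and Luo~\cite{LLsub}
on ordinary coloring of graphs with no $K_t$ subdivision. They use
quasi-tree-partitions to reach polynomial order, at a cost of
$O(t^2/\log t)$ colors, and then lower the order in boundedly many
rounds. Other borrowed ideas are credited where they appear.

Section~\ref{sec:small} deals with order at most $t^{3/2}$,
Section~\ref{sec:poly} with order at most $t^{13}$, and
Section~\ref{sec:main} with arbitrary order. Apart from textbook facts,
only Theorems~\ref{thm:RS}, \ref{thm:TW} and~\ref{thm:KT} are used
without proof.

Our notation is as follows. A graph $G$ has $\mathsf v(G)$ vertices,
$\mathsf e(G)$ edges and independence number $\alpha(G)$. For
$X\subseteq V(G)$, we write $G[X]$ and $G\setminus X$ for the subgraphs
induced by $X$ and by its complement. The set $N_G(X)$ consists of the
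vertices outside $X$ with a neighbor in $X$, and $N_G[X]=X\cup N_G(X)$.
In an \emph{ordered partition} $X_1,\ldots,X_m$, the part $X_i$ is
\emph{earlier} than $X_j$ if $i<j$. A \emph{weighting} of $G$ is a
function $\mu:V(G)\to[0,\infty)$. We put $\mu(X)=\sum_{v\in X}\mu(v)$ and
call $\mu(V(G))$ the \emph{weight} of $\mu$. We write
$[k]=\{1,\ldots,k\}$.

\emph{From now on, $t$ is at least a sufficiently large absolute constant
$t_0$}, and asymptotic notation refers to $t\to\infty$. This loses
nothing, since for $t<t_0$ a $K_t$-minor-free graph is also
$K_{t_0}$-minor-free.

\section{List coloring of small graphs}\label{sec:small}

The goal of this section is the following lemma, which we prove at its
end. OpenAI~\cite{OpenAI} obtained a linear bound up to order
$t^{11/10}$, and we keep the outline of that proof. The difference is
that we reduce the success of each halving step to a few linear
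inequalities. This removes the need for color bins, for repeated copies
of the random experiment, and for extracting highly connected subgraphs
of large fractional chromatic number.

\begin{lemma}\label{lem:small}
Every $K_t$-minor-free graph with at most $t^{3/2}$ vertices is
$1500t$-choosable.
\end{lemma}

\subsection{Palettes and random independent sets}

We use Chernoff's bound in the following form. A sum of independent
$[0,1]$-valued random variables with mean $m$ lies between $m/2$ and $2m$
with probability at least $1-2e^{-m/8}$.

\begin{lemma}\label{lem:palette}
Let $p_1,\ldots,p_m\ge t^{-1/2}$ have sum at most $1$. Given at most
$t^{18}$ lists, each of size at least $t$, there are disjoint sets of
colors $A_1,\ldots,A_m$, called palettes, such that each $A_i$ contains
at least a fraction $p_i/2$ of every list.
\end{lemma}

\begin{proof}
Independently place each color in at most one palette, choosing $A_i$
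with probability $p_i$. As $m\le\sqrt t$, the conclusion fails with
probability at most $2t^{19}e^{-\sqrt t/8}<1$.
\end{proof}

For $r\ge1$, the \emph{fractional chromatic number} $\chi_f(G)$ is at most
$r$ if and only if some random independent set contains each vertex with
probability at least $1/r$. By discarding vertices at random, we can make
all these probabilities exactly $1/r$. A \emph{fractional clique} is a
weighting $x$ with $x(I)\le1$ for all independent sets $I$. Linear
programming duality says that $\chi_f(G)$ is the largest weight of a
fractional clique.

\begin{theorem}[Reed and Seymour~\cite{RS}]\label{thm:RS}
If $m\ge2$ and $G$ has no $K_m$ minor, then $\chi_f(G)\le2(m-1)$.
\end{theorem}

We color most of a graph by drawing one independent set for each color.
This device was used by Gu and Xu; see~\cite[Section~2.1]{PW}.

\begin{lemma}\label{lem:sample}
Let $\chi_f(G)\le r$, where $r\ge1$, and let all lists of $L$ have size
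$\ell\ge1$. There is a random set $R\subseteq V(G)$ such that
$G\setminus R$ is always $L$-colorable and the following hold.
\begin{enumerate}
\item $\Prob(v\in R)\le e^{-\ell/r}$ for each vertex $v$.
\item Let $a,w,u>0$. If a weighting $\mu$ has weight at most $w$, and
$\mu(I)\le a$ for all independent sets $I$, then
\[
 \Prob\bigl(\mu(R)\ge e^{-\ell/r}w+u\bigr)
 \le\exp\left(-\frac{u^2r}{2a\ell w}\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Number the colors $1,2,\ldots$. Independently for each color $c$, draw an
independent set containing each vertex with probability $1/r$, and let
$I_c$ consist of those of its vertices whose lists contain $c$. Let
$R=V(G)\setminus\bigcup_cI_c$. Giving each $v\notin R$ a color $c$ with
$v\in I_c$ yields an $L$-coloring of $G\setminus R$. Also
$\Prob(v\in R)=(1-1/r)^\ell$, which proves~(1).

For~(2), consider the martingale $M_c=\Ex[\mu(R)\mid I_1,\ldots,I_c]$.
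Condition on $I_1,\ldots,I_{c-1}$, let $\pi(v)$ be the probability that
$v$ lies in no $I_h$ with $h\ne c$, and let
$Y=\sum_{v\in I_c}\pi(v)\mu(v)$. Then $M_c=\sum_v\pi(v)\mu(v)-Y$, so
$M_c-M_{c-1}=\Ex Y-Y$. We have $0\le Y\le\mu(I_c)\le a$, and
$e^{-y}\le1-y+y^2/2$ for $y\ge0$. Hence, for $\lambda>0$,
\[
 \Ex e^{\lambda(\Ex Y-Y)}\le\exp\bigl(\lambda^2\Ex[Y^2]/2\bigr)
 \le\exp\bigl(\lambda^2a\Ex[\mu(I_c)]/2\bigr).
\]
The last bound does not depend on the conditioning, and
$\sum_c\Ex[\mu(I_c)]\le\ell w/r$. Therefore
$\Ex e^{\lambda(\mu(R)-M_0)}\le\exp(\lambda^2a\ell w/(2r))$.
Since $M_0\le e^{-\ell/r}w$, Markov's inequality with
$\lambda=ur/(a\ell w)$ gives~(2).
\end{proof}

\subsection{Connectivity and minors}

Recall that $G$ is \emph{$k$-connected} if $\mathsf v(G)>k$ and
$G\setminus S$ is connected whenever $|S|<k$. The extremal choice in the
next proof is modeled on arguments of Penev, Thomass\'e and
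Trotignon~\cite{PTT} and of Gir\~ao and Narayanan~\cite{GN}.

\begin{lemma}\label{lem:parts}
Let $k\ge1$ be an integer. The vertex set of any graph $G$ has an ordered
partition in which each vertex has at most $4k$ neighbors in earlier
parts, and each part is a single vertex or lies in a $k$-connected
induced subgraph.
\end{lemma}

\begin{proof}
By induction, it is enough to find a nonempty set $X$ that can serve as
the last part. A vertex of degree at most $4k$ will do, so assume that
there is none. For $v\in Y\subseteq V(G)$, let $f_Y(v)$ be the minimum of
$k$ and the number of neighbors of $v$ outside $Y$. Take a smallest set
$Y$ with $|Y|>2k$ and $f_Y(Y)\le2k^2$; note that $V(G)$ has both
properties. Let $X=\{v\in Y:f_Y(v)<k\}$. Then $|Y\setminus X|\le2k$, so
$X\ne\varnothing$. Each vertex of $X$ has fewer than $3k$ neighbors
outside $X$ and more than $3k$ neighbors in $Y$. It remains to show that
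$G[Y]$ is $k$-connected.

If it is not, then $Y$ has a partition $A,S,B$ with $|S|<k$, where $A$ and
$B$ are nonempty and no edge joins them. We may assume $f_Y(A)\le k^2$.
Then $f_{A\cup S}(A\cup S)\le f_Y(A)+k|S|\le2k^2$, so $|A\cup S|\le2k$ by
the choice of $Y$. Thus $A\cap X=\varnothing$, which gives $f_Y(A)=k|A|$
and $|A|\le k$. Now $Y'=Y\setminus A$ has more than $2k$ vertices, and
$f_{Y'}(Y')\le f_Y(Y)-k|A|+|S||A|\le2k^2$. This contradicts the choice
of $Y$.
\end{proof}

\begin{theorem}[Thomas and Wollan~\cite{TW}]\label{thm:TW}
If $u_1,v_1,\ldots,u_m,v_m$ are distinct vertices of a $10m$-connected
graph, then there are disjoint paths $P_1,\ldots,P_m$ such that $P_i$
joins $u_i$ to $v_i$.
\end{theorem}

The next lemma joins small models into a large one as in~\cite{OpenAI}.
Testing connectivity with matchings is also from there, and indexing the
tests by independent sets is from~\cite{GX}.

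\begin{lemma}\label{lem:join}
Let $s$ be an integer with $3\le s\le\sqrt t$, and let $G$ be a
$400st$-connected graph with $\mathsf v(G)\le t^{3/2}$ and
$\alpha(G)\le t^{2/3}$. If $G$ has $s^2$ fractional cliques with disjoint
supports, each of weight at least $32t/s$, then $G$ has a $K_t$ minor.
\end{lemma}

\begin{proof}
For each independent set $I$ such that $N_G[I]$ and its complement both
have at least $80st$ vertices, fix a matching $M_I$ of $80st$ edges
between these two sets. It exists by K\H{o}nig's theorem and the
connectivity of $G$. There are $e^{o(t)}$ independent sets. So, by
Chernoff's bound, a uniformly random set $A\subseteq V(G)$ has the
following properties with probability $1-o(1)$.
\begin{enumerate}
\item Each vertex of $G$ has at least $100st$ neighbors in $A$.
\item Each $M_I$ has at least $10st$ edges inside $A$.
\item Each given fractional clique puts weight at least $8t/s$ outside $A$.
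\end{enumerate}

Fix such a set $A$. We claim that $G[A]$ is $10st$-connected. Otherwise
$A$ has a partition $Y_1,S,Y_2$ with $|S|<10st$, where $Y_1$ and $Y_2$ are
nonempty and no edge joins them. By~(1), $|Y_1|,|Y_2|\ge90st$. A maximal
independent subset $I$ of $Y_1$ satisfies $Y_1\subseteq N_G[I]$ and
$Y_2\cap N_G[I]=\varnothing$, so $M_I$ is defined. By~(2), some edge of
$M_I$ lies in $A\setminus S$. This edge joins $Y_1$ to $Y_2$, a
contradiction.

Split $[t]$ into $s$ nonempty blocks of size at most $2t/s$, and assign a
different fractional clique to each pair of blocks. By~(3) and
Theorem~\ref{thm:RS}, the part of its support outside $A$ contains a
complete model with one branch set for each label in the two blocks. Each
label now has $s-1$ branch sets, and any two labels have adjacent branch
sets. List the branch sets of each label in some order, and for every two
consecutive ones choose a neighbor of each in $A$. By~(1), these
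$2t(s-2)$ vertices can be chosen distinct. Theorem~\ref{thm:TW} joins the
resulting pairs by disjoint paths in $G[A]$. Uniting the branch sets and
paths of each label gives a $K_t$ model.
\end{proof}

\subsection{Halving the fractional chromatic number}

\begin{lemma}\label{lem:halve}
Let $j\ge0$ be an integer with $r=2^{1-j}t\ge t/\ln t$. Let $G$ be a
$K_t$-minor-free graph with $\mathsf v(G)\le t^{3/2}$,
$\alpha(G)\le t^{2/3}$ and $\chi_f(G)\le r$, and let all lists of $L$
have size $\ell=\ceil{34(j+1)r}$. Then there is a set $R\subseteq V(G)$
such that $G\setminus R$ is $L$-colorable and $\chi_f(G[R])\le r/2$.
\end{lemma}

\begin{proof}
Put $s=2^{j+8}\le512\ln t$, $q=s^2$ and $\rho=r/8=64t/s$. Let
$X_1,X_2,\ldots$ be the partition given by Lemma~\ref{lem:parts} with
$k=400st$. We define a weighting for each vertex and for each part.

For a vertex $v$, let $\mu_v$ be the indicator function of its neighbors
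in earlier parts. Its weight is at most $4k=25q\rho$.

For a part $X_i$, take the largest $m\in\{0,\ldots,q\}$ for which there
are fractional cliques $x_1,\ldots,x_m$ with disjoint supports in $X_i$,
each of weight between $(1-\frac m{2q})\rho$ and $\rho$. Then $m<q$: this
is clear if $|X_i|=1$, and follows from Lemma~\ref{lem:join} otherwise.
Let $\nu_i=2q(x_1+\cdots+x_m)$. For every $R\subseteq V(G)$,
\begin{equation}\label{eq:test}
 \nu_i(R)\le\rho\quad\Longrightarrow\quad\chi_f(G[X_i\cap R])<\rho.
\end{equation}
Indeed, if $\nu_i(R)\le\rho$, then setting $x_1,\ldots,x_m$ to zero on $R$
lowers each of their weights by at most $\rho/(2q)$. A fractional clique
of weight $\rho$ in $X_i\cap R$ could then be added to the family,
contrary to the choice of $m$.

Each of the at most $2t^{3/2}$ weightings $\mu_v,\nu_i$ has weight at
most $w=2q^2\rho$ and gives every independent set at most $a=t^{2/3}$.
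Since $4q^2=2^{4j+34}\le e^{\ell/r}$, we have $e^{-\ell/r}w\le\rho/2$.
Apply Lemma~\ref{lem:sample} with $u=\rho/2$. The probability that a
given one of our weightings exceeds $\rho$ on $R$ is at most
\[
 \exp\left(-\frac{\rho r}{16q^2\ell t^{2/3}}\right)\le\exp(-t^{1/4}),
\]
because $t/\rho$, $q$ and $\ell/r$ are all $O((\ln t)^2)$. So we can fix
$R$ such that $G\setminus R$ is $L$-colorable and
$\mu_v(R),\nu_i(R)\le\rho$ for all $v$ and $i$.

By~\eqref{eq:test}, each $X_i\cap R$ has a random independent subset
containing each of its vertices with probability exactly $1/(2\rho)$.
Draw these subsets independently, and discard every drawn vertex that has
a drawn neighbor in an earlier part. What remains is independent. A
vertex of $R$ has at most $\rho$ neighbors in $R$ in earlier parts, so it
is drawn and kept with probability at least
$\frac1{2\rho}\cdot\frac12=\frac2r$. Hence $\chi_f(G[R])\le r/2$.
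\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $G$ be such a graph, with lists of size $1500t$. Remove independent
sets of size greater than $t^{2/3}$ for as long as possible, and let $B$
be their union. Then $\chi_f(G[B])\le t^{5/6}$ and
$\alpha(G\setminus B)\le t^{2/3}$.

Let $J$ be the least integer with $2^{1-J}t<t/\ln t$. Apply
Lemma~\ref{lem:palette} with $p_j=\frac18(\frac34)^j$ for $0\le j<J$ and
$p_J=\frac12$. Every list has at least $4t$ colors in $A_J$. Since
$(j+1)(\frac23)^j\le\frac43$, it also has at least
$\frac{1500}{16}(\frac34)^jt\ge34(j+1)2^{1-j}t$ colors in $A_j$ for each
$j<J$.

By Theorem~\ref{thm:RS}, $\chi_f(G\setminus B)\le2t$. For
$j=0,\ldots,J-1$, apply Lemma~\ref{lem:halve} to the uncolored part of
$G\setminus B$, using colors from $A_j$. The vertices still uncolored,
including those of $B$, induce a graph with fractional chromatic number at
most $t/\ln t+t^{5/6}\le2t/\ln t$. Apply Lemma~\ref{lem:sample}(1) to it,
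with lists of $4t$ colors from $A_J$. The expected number of vertices
left over is at most $t^{3/2}t^{-2}<1$, so some outcome completes the
coloring.
\end{proof}

\section{Graphs of polynomial order}\label{sec:poly}

In this section, we raise the exponent in Lemma~\ref{lem:small} from
$3/2$ to $13$.

\begin{lemma}\label{lem:poly}
For some absolute positive integer $\cst{lem:poly}$, every
$K_t$-minor-free graph with at most $t^{13}$ vertices is
$\cst{lem:poly}t$-choosable.
\end{lemma}

A weak form of the classical density bound is enough for us.

\begin{theorem}[Kostochka~\cite{Kostochka}, Thomason~\cite{Thomason}]\label{thm:KT}
For sufficiently large $t$, every $K_t$-minor-free graph $G$ satisfies
$\mathsf e(G)\le(t\ln t)\,\mathsf v(G)$.
\end{theorem}

Let $z=\ceil{t^{1/50}}$. The next lemma is a crude instance of the
principle that expanders of large degree have large complete minors; see
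Krivelevich and Nenadov~\cite{KN} for sharp results of this kind. To
prove it, we join random vertices into connected sets by short paths and
obtain a minor that is too dense.

\begin{lemma}\label{lem:cut}
Let $G$ be a $K_t$-minor-free graph on $n$ vertices, where
$t^{3/2}\le n\le t^{13}$, with all degrees between $t$ and $zt$. Then some
nonempty $X\subseteq V(G)$ satisfies $|X|\le n/2$ and
$|N_G(X)|\le|X|/z$.
\end{lemma}

\begin{proof}
Suppose that there is no such set.

\begin{claim}\label{clm:paths}
Every $Z\subseteq V(G)$ with $|Z|\le n/z^4$ lies in a set $Z^*$ with
$|Z^*|\le3n/z^3$ such that any two vertices outside $Z^*$ are joined in
$G\setminus Z$ by a path with at most $z^2$ vertices.
\end{claim}

\begin{proof}
Let $H=G\setminus Z$. Take a largest set $X\subseteq V(H)$, possibly
empty, with $|X|\le n/2$ and $|N_H(X)|\le|X|/(2z)$. Then
$|X|/z\le|N_G(X)|\le|X|/(2z)+|Z|$, so $|X|\le2n/z^3$. Put $Z^*=Z\cup X$.

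By the choice of $X$, every nonempty $B\subseteq V(G)\setminus Z^*$ with
$|B|\le n/4$ has $|N_{G\setminus Z^*}(B)|>|B|/(2z)$, as otherwise
$X\cup B$ could replace $X$. Likewise, every $B\subseteq V(H)$ with
$n/4<|B|\le n/2$ has $|N_H(B)|>|B|/(2z)$. Starting at a vertex outside
$Z^*$, grow a ball in $G\setminus Z^*$ until it has more than $n/4$
vertices, and then continue in $H$. Within $O(z\ln n)=o(z^2)$ steps we
reach more than $n/2$ vertices. Any two sets of this size meet.
\end{proof}

Fix a choice of $Z^*$ for each $Z$. Let $N=\lfloor n/z^{13}\rfloor$ and
$m=z^7N$, and split $[m]$ into $N$ \emph{groups} of size $z^7$. Choose
vertices $x_1,\ldots,x_m$ of $G$ independently and uniformly.

We process the groups in turn, building at most one connected set for
each. Let $Z$ be the union of the sets built so far, and call an index $i$
of the current group \emph{good} if $x_i\notin Z^*$ and \emph{bad}
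otherwise. If the group has good indices, join one of the corresponding
vertices to all the others by paths from Claim~\ref{clm:paths}. This gives
a connected set of at most $z^9$ vertices that avoids $Z$ and contains
$x_i$ for each good $i$ in the group. Throughout,
$|Z|\le Nz^9\le n/z^4$, so the claim applies. Since $Z$ depends only on
earlier groups, each index is bad with probability at most $3/z^3$.

Let $F$ be the graph on $[m]$ in which $ij$ is an edge when
$x_ix_j\in E(G)$, and put $d=(m-1)t/n\ge t/(2z^6)$. Given $x_i$, the
degree of $i$ in $F$ is binomial with mean between $d$ and $zd$. Call an
edge of $F$ \emph{redundant} if it lies inside a group, or if another edge
of $F$ joins the same two groups. A given pair of indices is an edge with
probability at most $zt/n$, and two distinct pairs are both edges with
probability at most $(zt/n)^2$. As $n\ge t^{3/2}$, the expected number of
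redundant edges is at most
\[
 mz^7\,\frac{zt}n+m^2z^{14}\left(\frac{zt}n\right)^2
 =\frac{m^2t}n\left(\frac{z^8}m+\frac{z^{16}t}n\right)=o(md).
\]

By the inequalities of Chernoff and Markov, there is an outcome in which
all degrees of $F$ lie between $d/2$ and $2zd$, at most $m/z^2$ indices
are bad, and at most $md/16$ edges are redundant. Then at least
$md/4-2md/z-md/16\ge md/8$ edges of $F$ have two good ends and are not
redundant. They give distinct adjacent pairs among our connected sets.
Contracting these sets yields a minor of $G$ with at most $N$ vertices and
at least $md/8\ge ztN/16$ edges, contrary to Theorem~\ref{thm:KT}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Let $G$ be $K_t$-minor-free with $n\le t^{13}$ vertices. We move vertices
out of $G$ into two sets $U$ and $D$. First move all vertices of degree
greater than $zt$ to $U$. By Theorem~\ref{thm:KT}, there are at most
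$2n(\ln t)/z$ of them. Then repeat the following in the remaining graph
for as long as possible. If some vertex has degree less than $t$, move it
to $D$. Otherwise, if some component $H$ has more than $t^{3/2}$ vertices,
apply Lemma~\ref{lem:cut} to $H$, move $N_H(X)$ to $U$, and charge $1/z$
to each vertex of $X$.

Whenever a vertex is charged, the order of its component drops by at least
half. Hence in the end $|U|\le n(2\ln t+\log_2n)/z\le nt^{-1/100}$. The
graph $G[D]$ is $t$-choosable, by greedy coloring in the reverse order of
removal. The graph $G\setminus(U\cup D)$ is $1500t$-choosable, by
Lemma~\ref{lem:small} applied to its components.

Now treat $G[U]$ in the same way, and so on. After $1301$ rounds no vertex
is left. Thus $V(G)$ is partitioned into $m\le2602$ sets, each inducing a
$1500t$-choosable graph. Lemma~\ref{lem:palette} with $p_i=1/m$ gives each
set its own palette, so we may take $\cst{lem:poly}=2\cdot2602\cdot1500$.
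\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The following lemma provides the partition described in the introduction.
Its proof uses nothing from the previous sections.

\begin{lemma}\label{lem:partition}
Let $G$ be a connected $K_t$-minor-free graph. There are an ordered
partition $X_1,\ldots,X_m$ of $V(G)$ and, for each vertex $v$, a set $D(v)$
of at most $3t$ neighbors of $v$ with the following property. Let $W_i$ be
the set of vertices $v\in X_{i+1}\cup\cdots\cup X_m$ that have a neighbor
in $X_i\setminus D(v)$. Then $|X_i|\le t^{13}$ and $|W_i|\le t^{17}$ for
all $i$, and $W_1,\ldots,W_m$ are pairwise disjoint.
\end{lemma}

To color a part, we reserve a random palette for it, in the manner of
Postle~\cite[Lemma~4.11]{Postle}.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:partition}]
We may assume that $G$ is connected. Let $\ell=\cst{lem:poly}t$, and let
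all lists have size $4(4\ell+3t)$. We color $X_1,\ldots,X_m$ in order.
Outside $X_i$, step $i$ changes only the lists of the vertices in $W_i$,
and keeps at least a quarter of each. Since the sets $W_i$ are disjoint,
every vertex has at least $4\ell+3t$ colors until its own part is reached.

At step $i$, first delete from the list of each $v\in X_i$ the colors
already used on $D(v)$. At least $4\ell$ colors remain. As
$|X_i\cup W_i|\le t^{18}$, Lemma~\ref{lem:palette} gives disjoint palettes
$A$ and $B$, each containing at least a quarter of the current list of
every vertex in $X_i\cup W_i$. Color $G[X_i]$ with colors from $A$ by
Lemma~\ref{lem:poly}, and restrict the lists of the vertices in $W_i$
to $B$.

Consider an edge $uv$ with $u\in X_i$ and $v$ in a later part. Either
$u\in D(v)$ or $v\in W_i$. In both cases the color of $u$ is absent from
the list of $v$ when $v$ is colored. So the coloring is proper, and $G$ is
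$(16\cst{lem:poly}+12)t$-choosable.
\end{proof}

We obtain Lemma~\ref{lem:partition} by arranging the vertices of $G$ in a
tree and then cutting up the tree.

\subsection{Preliminaries}

For a vertex $y$ of a rooted tree $T$, let $T_y$ be the set consisting of
$y$ and its descendants. The decomposition in the next proof goes back to
Andreae~\cite{Andreae}, and appears in this form in van den Heuvel, Ossona
de Mendez, Quiroz, Rabinovich and Siebertz~\cite{HOQRS}. The contraction
argument at the end is also standard; see~\cite{EKKOS}.

\begin{lemma}\label{lem:tree}
For every connected $K_t$-minor-free graph $G$, there is a rooted tree $T$
on $V(G)$, not necessarily a subgraph of $G$, with the following
properties.
\begin{enumerate}
\item Every edge of $G$ joins a vertex to one of its ancestors in $T$.
\item Each vertex $y$ has at most $3t^2$ neighbors in $G$ outside $T_y$.
\item For each $y$, at most $t^4/2$ vertices of $T_y$ have $3t$ or more
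neighbors in $G$ outside $T_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any order of deleting the vertices of $G$ one at a time defines a tree
satisfying~(1). The root is the first vertex deleted, $T_y$ is the vertex
set of the component containing $y$ just before its deletion, and the
children of $y$ are the first vertices deleted from the components of
$G[T_y\setminus\{y\}]$.

We delete the vertices in connected \emph{batches}, maintaining that, for
each component $H$ of the remaining graph, the batches adjacent to $H$ are
pairwise adjacent. Together with $H$ they form a complete model, so there
are at most $t-2$ of them. To form the next batch, pick a component $H$
and a breadth-first search tree of $H$, and mark in $H$ one neighbor of
each batch adjacent to $H$. The new batch $B$ is the smallest subtree
containing the root and the marked vertices. This choice maintains the
condition. Delete the vertices of $B$ in order of increasing distance
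from the root.

The batch $B$ splits into at most $t$ disjoint paths, each running
downward in the search tree. Such a path has at most one vertex at each
distance from the root, so \emph{every vertex of $H$ has at most three
neighbors on it}.

Let $y\in B$, so that $T_y\subseteq V(H)$. Every vertex of $N_G(T_y)$ was
deleted before $y$, and lies in $B$ or in an earlier batch adjacent to
$H$. Each such earlier batch was taken from a component containing $H$,
and the vertices of $B$ deleted before $y$ form an initial segment of each
path of $B$. Hence $N_G(T_y)$ is covered by at most $t^2$ disjoint paths
that avoid $T_y$, and every vertex of $T_y$ has at most three neighbors on
each of them. This proves~(2).

Contract each of these paths to a vertex, and let $P$ be the set of
resulting vertices. Consider in turn the vertices $v$ counted in~(3). Each
has at least $t$ neighbors in $P$. Two of these are nonadjacent, since
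there is no $K_t$ minor. Contracting $v$ into one of the two creates a new
edge within $P$. This can happen at most $\binom{t^2}2\le t^4/2$ times,
which proves~(3).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:partition}}

Let $T$ be given by Lemma~\ref{lem:tree}. Among the neighbors of $v$ in
$G$ that are ancestors of $v$, let $D(v)$ consist of the $3t$ closest to
the root, or of all of them if there are fewer. Draw an \emph{arc}
$u\to v$ whenever $uv\in E(G)$ and $u\notin D(v)$. Let $K(y)$ consist of
$y$ and the vertices counted in Lemma~\ref{lem:tree}(3). The key property
of arcs is the following.
\begin{itemize}
\item[$(*)$] If $u\to v$ and $u$ is an ancestor of $v$, then $v\in K(y)$
for every vertex $y$ of the path from $u$ to $v$ in $T$.
\end{itemize}
Indeed, since $u\notin D(v)$, the set $D(v)$ consists of $3t$ proper
ancestors of $u$, and none of them lies in $T_y$.

Put $\Delta=t^4$ and $M=4\Delta^3$. Then $|K(y)|\le\Delta$ for all $y$.
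By Lemma~\ref{lem:tree} and $(*)$ with $y=u$, a vertex $u$ sends at most
$3t^2$ arcs to ancestors and at most $t^4/2$ arcs to descendants, and so
at most $\Delta$ arcs in all.

\begin{claim}\label{clm:induction}
Let $S\subseteq U\subseteq V(G)$ with $U\ne\varnothing$ and $|S|\le M$.
Then $U$ has an ordered partition into parts of size at most $2M$ such
that the first part contains $S$, and each vertex of $U$ receives arcs
from at most one earlier part.
\end{claim}

\begin{proof}
We use induction on $|U|$. Adding a vertex if necessary, assume that
$S\ne\varnothing$. Let $Q$ be the set of vertices receiving an arc from
$S$, so $|Q|\le M\Delta$. There is a set $Y$ of at most $2\Delta$ vertices
such that each component of $T\setminus Y$ contains at most $M/2$ vertices
of $Q$. To find it, repeatedly take a deepest vertex whose subtree contains
more than $M/2$ vertices of $Q$, add this vertex to $Y$, and discard the
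subtree. Our first part is
\[
 X=S\cup\bigcup_{y\in Y}\bigl(K(y)\cap U\bigr).
\]
We have $|X\setminus S|\le2\Delta^2$, so $|X|\le2M$.

List the components $T^1,T^2,\ldots$ of $T\setminus Y$ in order of
nondecreasing depth of their top vertices, and let
$U_i=V(T^i)\cap(U\setminus X)$. These sets partition $U\setminus X$.
There is no arc $u\to v$ with $u\in U_i$, $v\in U_j$ and $i<j$. For in
that case $v$ is not an ancestor of $u$, by the order of the components,
so $u$ is an ancestor of $v$. The path between them in $T$ contains some
$y\in Y$, and $(*)$ gives $v\in K(y)\cap U\subseteq X$, a contradiction.

Let $S_i$ be the set of vertices of $U_i$ that receive an arc from $X$.
Then
\[
 |S_i|\le|Q\cap U_i|+\Delta|X\setminus S|\le M/2+2\Delta^3=M.
\]
Apply the induction hypothesis to $S_i\subseteq U_i$ for each nonempty
$U_i$. List $X$ first, then the parts of $U_1$, then those of $U_2$, and
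so on. If $v\in S_i$, then $v$ is in the first part of $U_i$, so $X$ is the
only earlier part that sends it an arc. If $v\in U_i\setminus S_i$, then
every earlier part that sends it an arc lies in $U_i$, and by induction
there is at most one.
\end{proof}

Apply Claim~\ref{clm:induction} with $U=V(G)$ and $S=\varnothing$ to
obtain $X_1,\ldots,X_m$. Then $|X_i|\le8t^{12}\le t^{13}$. The set $W_i$
consists of the vertices in later parts that receive an arc from $X_i$.
Hence $|W_i|\le\Delta|X_i|\le t^{17}$, and no vertex lies in two of these
sets. This proves Lemma~\ref{lem:partition}, and with it
Theorem~\ref{thm:main}.\qed

\end{document}
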